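\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{On the Lifting Property for amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enders and Shulman proved that the free product of two separable C*-algebras with the Lifting Property (LP), amalgamated over a finite-dimensional C*-subalgebra $F$, has the LP. We give a short proof of their theorem. It builds a completely positive lift of a $\ast$-homomorphism on $A\ast_F B$ from arbitrary unital completely positive lifts on $A$ and on $B$. The construction is explicit, and no unitaries have to be lifted.
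\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Choi and Effros \cite{ChoiEffros}, contractive completely positive (ccp) maps into quotient C*-algebras have ccp lifts whenever their domain is separable and nuclear. Kirchberg \cite{Kirchberg} turned this conclusion into a definition, the Lifting Property (LP), and studied it together with its local version (LLP).

Both properties behave well under full free products. For the LP this is due to Boca \cite{Boca}, and for the LLP to Pisier \cite{Pisier}. Ozawa \cite{Ozawa} extended Pisier's theorem to amalgamation over finite-dimensional subalgebras and left the case of the LP open. It was settled by Enders and Shulman \cite[Cor.~4.3]{ES}; see \cite{FFW} for the place of their result in the theory of group C*-algebras.

\medskip

\noindent{\bf Theorem} (Enders--Shulman) {\it Suppose that $A$ and $B$ are separable C*-algebras with the LP. Then $A\ast_F B$ has the LP for every common finite-dimensional C*-subalgebra $F$.}

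\medskip

The only earlier proof known to us is the original one. It starts by characterizing the LP through $\ast$-homomorphisms into stable multiplier algebras \cite[Th.~3.1]{ES}. The $\ast$-homomorphisms so obtained for $A$ and $B$ are then made to agree on $F$ by two unitary conjugations, one in the quotient and one upstairs \cite[Lemma~4.1, Th.~4.2]{ES}. The unitaries come from comparison of projections in $M(D\otimes K)$. Both steps require lifting unitaries, and this rests on the Kuiper-type theorem of Cuntz--Higson and Mingo \cite{CuntzHigson, Mingo}, by which the unitary group of $M(D\otimes K)$ is connected for $\sigma$-unital $D$.

\medskip

In this paper we give a proof that needs neither the characterization, nor comparison of projections, nor any information about unitary groups. In section 3 we prove the following statement, in which no algebra is assumed to be separable or to have the LP ({\bf Theorem \ref{lift}}).

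\medskip

\noindent{\bf Theorem} {\it Let $A$, $B$ and $D$ be unital, and let a finite-dimensional $F$ be unitally contained in $A$ and $B$. A unital $\ast$-homomorphism $A\ast_F B\to D/I$ has a unital completely positive (ucp) lift as soon as its restrictions to $A$ and $B$ have ucp lifts.}

\medskip

The idea is to embed the Stinespring modules of the two lifts into a single $F$-module, by the same formula in the matrix units of $F$. Since the formula is the same, the two cyclic vectors automatically become equal modulo $I$, and there is nothing to correct. The only results used are the Stinespring construction, the Cauchy--Schwarz inequality and multiplicative domains.

The theorem of Enders and Shulman ({\bf Corollary \ref{main}}) follows by the usual reduction to lifting the identity map, that is, by Kirchberg's theorem that $C^*(\mathbb F_\infty)$ has the LP. Boca's case $F=\mathbb C$ is not assumed, nor is his theorem on free products of completely positive maps \cite{BocaCP}.

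\medskip

Several ingredients have earlier sources. The general plan (dilate, add a scalar representation of infinite multiplicity, use the universal property, compress) is that of \cite{ES}. Combining ucp lifts on the factors into a lift of the identity is Boca's approach for $F=\mathbb C$ \cite[Prop.~7]{Boca}. Stinespring dilations are joined along their common subspace in Davidson and Kakariadis's proof of Boca's theorem \cite{DK}. Lemma \ref{shift} is the Eilenberg swindle, and formula (\ref{V}) is the standard way to exhibit an $F$-module as a direct summand of a free one. Our contribution is the observation that with this embedding the compatibility modulo $I$ reduces to the one-line computation (\ref{key}).

\medskip

In section 4 we note that the quotient map $A\ast_{\mathbb C}B\to A\ast_F B$ always has a ucp section ({\bf Corollary \ref{section}}). This also derives Ozawa's theorem from Pisier's, with no separability assumption ({\bf Corollary \ref{LLP}}).

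\section{Preliminaries}

\begin{definition}
Let $q: D\to D/I$ be the quotient map by a closed two-sided ideal. A {\it lift} of a map $\psi$ with values in $D/I$ is a map $\phi$ with values in $D$ such that $q\circ\phi=\psi$. For a unital C*-algebra $A$, the {\it LP} means that all ccp maps from $A$ into quotients have ccp lifts. The {\it LLP} means that their restrictions to finite-dimensional operator systems have ccp lifts. For non-unital $A$ these conditions are imposed on the unitization.
\end{definition}

By $A\ast_F B$ we mean the C*-algebra that is universal for pairs of $\ast$-homomorphisms of $A$ and $B$ agreeing on $F$. If $F$ is unitally contained in $A$ and $B$, this is the usual unital amalgamated free product. For a map $f$ on $A\ast_F B$, its compositions with the canonical maps from $A$ and $B$ are written $f|_A$ and $f|_B$.

\medskip

Inner products are linear in the second variable. For a Hilbert $D$-module $E$, we write $\LL(E)$ for the C*-algebra of adjointable operators and $E^{(\infty)}$ for $E\oplus E\oplus\cdots$. An {\it isometry} is an adjointable map $V$ with $V^*V=1$. If $H$ is a Hilbert space, then $H\otimes E$ is the Hilbert $D$-module with $\ip{\eta\otimes x}{\eta'\otimes x'}=\ip{\eta}{\eta'}\ip{x}{x'}$.

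We will use the following textbook facts.

\medskip

\noindent{\bf Stinespring construction} (\cite{Paschke}, \cite[Th.~5.6]{Lance}). For a ucp map $\phi: A\to D$ between unital C*-algebras there are a Hilbert $D$-module $E$, a unital $\ast$-homomorphism $\pi: A\to\LL(E)$ and $\xi\in E$ with $\phi(a)=\ip{\xi}{\pi(a)\xi}$ for all $a\in A$.

As $\ip{\xi}{\xi}=1$, the map $x\mapsto\xi\ip{\xi}{x}$ is a projection onto $\xi D\cong D$. So we may write $E=D\oplus E^\circ$ and $\xi=1\oplus 0$. The $D$-component of $\pi(a)\xi$ is then $\phi(a)$.

\medskip

\noindent{\bf Cauchy--Schwarz inequality} (\cite[Prop.~1.1]{Lance}). In a Hilbert module, $\ip{x}{y}\ip{y}{x}\le\|y\|^2\ip{x}{x}$.

\medskip

\noindent{\bf Multiplicative domains} (\cite[Prop.~1.5.7]{BO}). For a ucp map $\theta$, the elements $x$ with $\theta(x^*x)=\theta(x)^*\theta(x)$ and $\theta(xx^*)=\theta(x)\theta(x)^*$ form a C*-subalgebra on which $\theta$ is a $\ast$-homomorphism.

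\medskip

\noindent{\bf Kirchberg's theorem} (\cite[Th.~13.1.3]{BO}). The full C*-algebra $C^*(\mathbb F_\infty)$ of the free group on countably many generators has the LP.

\section{Amalgamation over a finite-dimensional subalgebra}

\subsection{Lifting homomorphisms}

\begin{lemma}\label{shift}
Let $F\subset A$ be a unital inclusion of C*-algebras, $E$ and $Z$ Hilbert $D$-modules, and $\pi: A\to\LL(E)$, $r: A\to\LL(Z)$ unital $\ast$-homomorphisms. Let $V: E\to Z$ be an isometry with $V\pi(c)=r(c)V$ for $c\in F$. Then there is a unital $\ast$-homomorphism $\sigma: A\to\LL(Z^{(\infty)})$ such that $\sigma|_F=r^{(\infty)}|_F$ and
$$\sigma(a)(Vx,0,0,\ldots)=(V\pi(a)x,0,0,\ldots),\qquad a\in A,\ x\in E.$$
\end{lemma}

\begin{proof}
The projection $p=VV^*$ commutes with $r(F)$. Put $p^\perp=1-p$ and define $U: E\oplus Z^{(\infty)}\to Z^{(\infty)}$ by
$$U(x; z_1,z_2,\ldots)=(Vx+p^\perp z_1,\; pz_1+p^\perp z_2,\; pz_2+p^\perp z_3,\;\ldots).$$
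This map fixes the copies of $p^\perp Z$, moves each copy of $pZ$ to the next one, and sends $E$ onto the first copy of $pZ$. So it is unitary, and it intertwines $\pi(c)\oplus r^{(\infty)}(c)$ with $r^{(\infty)}(c)$ for $c\in F$. Take $\sigma=U(\pi\oplus r^{(\infty)})U^*$.
\end{proof}

\begin{theorem}\label{lift}
Let $A$, $B$ and $D$ be unital C*-algebras, and let $F$ be a finite-dimensional C*-algebra unitally contained in $A$ and $B$. Let $f: A\ast_F B\to D/I$ be a unital $\ast$-homomorphism. If $f|_A$ and $f|_B$ have ucp lifts $\phi_A$ and $\phi_B$, then $f$ has a ucp lift.
\end{theorem}

\begin{proof}
Let $\pi_A$ and $\pi_B$ be the Stinespring representations of $\phi_A$ and $\phi_B$, acting on $E_A=D\oplus E_A^\circ$ and $E_B=D\oplus E_B^\circ$. We regard both modules as direct summands of
$$E=D\oplus E_A^\circ\oplus E_B^\circ,$$
so that they share the vector $\xi=1\oplus0\oplus0$.

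Fix a unital representation $\rho: A\ast_F B\to B(H)$ that is faithful on $F$. To get one, take faithful unital representations of $A$ and $B$ and repeat each $\kappa$ times, where $\kappa$ is an infinite cardinal at least as large as both dimensions. Every irreducible representation of $F$ then has multiplicity $\kappa$ in both, so after a unitary conjugation they agree on $F$.

Let $e_{ij}^{(k)}$ be matrix units for $F$. For each $k$ choose a unit vector $\eta^{(k)}$ in the range of $\rho(e_{11}^{(k)})$. The vectors $\eta_i^{(k)}=\rho(e_{i1}^{(k)})\eta^{(k)}$ are orthonormal. Put $Z=H\otimes E$ and $r=\rho\otimes 1$. For $S=A,B$ define an adjointable map
\begin{equation}\label{V}
V_S: E_S\to Z,\qquad V_Sx=\sum_{k,i}\eta_i^{(k)}\otimes\pi_S(e_{1i}^{(k)})x.
\end{equation}
Then $V_S^*V_S=\sum_{k,i}\pi_S(e_{ii}^{(k)})=1$ and
$$V_S\,\pi_S(e_{ij}^{(k)})x=\eta_i^{(k)}\otimes\pi_S(e_{1j}^{(k)})x=r(e_{ij}^{(k)})V_Sx.$$
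Lemma \ref{shift}, applied to $\pi_S$, $r|_S$ and $V_S$, gives unital representations of $A$ and $B$ on $Z^{(\infty)}$. Both equal $r^{(\infty)}$ on $F$, so they define a unital $\ast$-homomorphism $\sigma: A\ast_F B\to\LL(Z^{(\infty)})$. By the same lemma, the vectors $\zeta_S=(V_S\xi,0,0,\ldots)$ satisfy
\begin{equation}\label{coeff}
\ip{\zeta_A}{\sigma(a)\zeta_A}=\phi_A(a),\qquad \ip{\zeta_B}{\sigma(b)\zeta_B}=\phi_B(b),\qquad a\in A,\ b\in B.
\end{equation}
In particular $\ip{\zeta_S}{\zeta_S}=1$, and
$$\Phi: A\ast_F B\to D,\qquad \Phi(w)=\ip{\zeta_A}{\sigma(w)\zeta_A},$$
is ucp. We show that it lifts $f$.

The inner product of a vector in $E_A$ with a vector in $E_B$ involves only their $D$-components. Hence
\begin{equation}\label{key}
q(\ip{\zeta_A}{\zeta_B})=q\Big(\sum_{k,i}\phi_A(e_{1i}^{(k)})^*\phi_B(e_{1i}^{(k)})\Big)=\sum_{k,i}f(e_{ii}^{(k)})=1.
\end{equation}
So $\delta=\zeta_A-\zeta_B$ has $\ip{\delta}{\delta}\in I$. By the Cauchy--Schwarz inequality, $\ip{y}{\delta}$ and $\ip{\delta}{y}$ lie in $I$ for all $y\in Z^{(\infty)}$. Now (\ref{coeff}) gives $\Phi|_A=\phi_A$ and
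$$\Phi(b)-\phi_B(b)=\ip{\delta}{\sigma(b)\zeta_A}+\ip{\sigma(b)^*\zeta_B}{\delta}\in I,\qquad b\in B.$$
Thus the ucp map $q\circ\Phi$ agrees with $f$ on $A$ and on $B$. Its multiplicative domain therefore contains $A$ and $B$, which generate $A\ast_F B$. So $q\circ\Phi$ is a $\ast$-homomorphism, and it equals $f$.
\end{proof}

\subsection{The LP}

In the next statement neither the algebras nor the inclusions need be unital.

\begin{corollary}[Enders--Shulman \cite{ES}]\label{main}
Suppose that $A$ and $B$ are separable C*-algebras with the LP. Then $A\ast_F B$ has the LP for every common finite-dimensional C*-subalgebra $F$.
\end{corollary}

\begin{proof}
Let $P=A\ast_F B$. As in \cite{ES}, we adjoin a new unit to each algebra, whether or not it has one. Then $P^+=A^+\ast_{F^+}B^+$, since unital $\ast$-homomorphisms from either side correspond to pairs of $\ast$-homomorphisms of $A$ and $B$ that agree on $F$. As $P^+$ is separable, there is a surjective $\ast$-homomorphism $q: C^*(\mathbb F_\infty)\to P^+$.

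Since $A$ has the LP, the canonical map $A\to P^+$ has a ccp lift $\phi$. Then $a+\lambda1\mapsto\phi(a)+\lambda1$ is a ucp lift of $A^+\to P^+$. (For non-unital $A$ see \cite[Prop.~2.2.1]{BO}. For unital $A$ this is the map $(a,\mu)\mapsto\phi(a)+\mu(1-\phi(1_A))$ on $A^+\cong A\oplus\mathbb C$.) The same holds for $B$. Theorem \ref{lift}, applied to $f=\mathrm{id}_{P^+}$, gives a ucp map $\Phi: P^+\to C^*(\mathbb F_\infty)$ with $q\circ\Phi=\mathrm{id}$.

Let $\psi$ be a ccp map from $P^+$ into a quotient. By Kirchberg's theorem $\psi\circ q$ has a ccp lift $\theta$, and then $\theta\circ\Phi$ is a ccp lift of $\psi$. So $P^+$ has the LP. If $P$ is non-unital, this is the assertion. If $P$ is unital, then $P^+\cong P\oplus\mathbb C$, and a ccp map on $P$ is lifted by first extending it by zero.
\end{proof}

\begin{remark}
Theorem \ref{lift} holds for any family $(A_s)$ of algebras unitally containing $F$. One takes $E=D\oplus\bigoplus_sE_s^\circ$ and defines $\Phi$ by any one of the vectors $\zeta_s$; the computation (\ref{key}) applies to each pair of distinct indices. Consequently Corollary \ref{main} holds for countable families.
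\end{remark}

\section{Other consequences}

In this section $A$ and $B$ are unital, not necessarily separable, and $F$ is a finite-dimensional C*-algebra unitally contained in both.

\begin{corollary}\label{section}
The canonical surjection $q: A\ast_{\mathbb C}B\to A\ast_F B$ has a ucp section.
\end{corollary}

\begin{proof}
Apply Theorem \ref{lift} with $D=A\ast_{\mathbb C}B$ and $f=\mathrm{id}$, taking for $\phi_A$ and $\phi_B$ the canonical maps into $D$.
\end{proof}

\begin{corollary}[Ozawa \cite{Ozawa}]\label{LLP}
The LLP passes from $A$ and $B$ to $A\ast_F B$.
\end{corollary}

\begin{proof}
If $A$ and $B$ have the LLP, then so does $A\ast_{\mathbb C}B$, by Pisier's theorem \cite{Pisier}. Let $\Phi$ be the section from Corollary \ref{section}. Let $\psi$ be a ccp map from $A\ast_F B$ into a quotient, and let $X\subset A\ast_F B$ be a finite-dimensional operator system. Then $\psi\circ q$ has a ccp lift $\theta$ on the finite-dimensional operator system $\Phi(X)$, and $\theta\circ\Phi|_X$ lifts $\psi|_X$.
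\end{proof}

\end{document}
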